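\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uX}{\underline X}
\newcommand{\uY}{\underline Y}
\newcommand{\uZ}{\underline Z}
\newcommand{\uW}{\underline W}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}
\newcommand{\ul}{\underline\lambda}
\newcommand{\urho}{\underline\rho}
\newcommand{\cov}{\operatorname{Cov}}

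\begin{document}

\title[A parabolic comparison for area tilted line ensembles]{A parabolic comparison for Brownian line ensembles with geometric area tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\lambda$-tilted line ensemble consists of infinitely many non-intersecting Brownian lines above a wall, the $i$-th of which pays $\lambda^{i-1}$ times the area beneath it. Caputo and Ganguly proved that the zero boundary state is the only uniformly tight Gibbs state of this model whose lines accumulate at the wall. We give a short proof of this theorem. Subtracting a flat parabola from all the lines removes the boundary data at the price of slightly weaker tilts, and a Brownian rescaling close to the identity restores the tilts. The same comparison gives the optimal upper tail of the top line, mixing, and a covariance bound of order $t^{-2}$ for every $\lambda>1$.
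\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to derive the basic theorems on area tilted line ensembles from a single stochastic inequality. We first recall where the model comes from and what is known about it.

A line ensemble is a family of ordered random curves. It is Gibbsian if finitely many of its curves, on a bounded interval and given all the rest, have an explicit law built from Brownian bridges. Corwin and Hammond \cite{CH} developed this point of view for the Airy line ensemble. As for any Gibbs specification, one wants to know which infinite volume states exist and how fast they forget their boundary conditions.

\medskip
\noindent\textbf{Level lines and area tilts.}
The level lines of a low temperature Solid-On-Solid surface above a floor are pressed against the sides of the box, with a force that grows geometrically from one line to the next. Caputo, Ioffe and Wachtel \cite{CIW1,CIW2} modeled them by non-intersecting Brownian lines above a wall with area tilts $1,\lambda,\lambda^2,\dots$, and constructed a stationary state $\mu^0$ as the limit of finite systems with zero boundary conditions. A single such line is the Ferrari--Spohn diffusion \cite{FS,ISV}. Dembo, Lubetzky and Zeitouni \cite{DLZ} showed that free boundary conditions lead to the same limit when the number of lines is fixed.

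For infinitely many lines, uniqueness was proved by Caputo and Ganguly \cite{CG}, together with sharp upper tails and mixing. Their uniqueness theorem identifies the scaling limit of area tilted random walks in \cite{HKS}. Later, Basu Roy Chowdhury, Caputo and Ganguly \cite{BCG} classified all the Gibbs states, and Ganguly and Winstein \cite{GW} refined the coupling of \cite{CG} to obtain exponential decay of correlations for large $\lambda$.

We give short proofs of the following results of \cite{CG}:
\begin{itemize}
\item uniqueness, and hence convergence of the free boundary ensembles;
\item the optimal upper tail of the top line;
\item mixing and decay of correlations, with an improved rate.
\end{itemize}
The proof of uniqueness uses only monotonicity, the Cameron--Martin formula, Brownian scaling, and the existence of the limit that defines $\mu^0$. No result of \cite{CG} or of later work is used in any proof.

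\section{Setup and known facts}\label{sec:setup}

\subsection{Finite ensembles}
Fix $\lambda>1$ and let $\bbA_n^+=\{\ux\in\R^n: x_1>\dots>x_n>0\}$. Take $T>0$, a continuous floor $h\ge0$ on $[-T,T]$, positive constants $\urho=(\rho_1,\dots,\rho_n)$, and $\ux,\uy\in\bbA_n^+$ with $x_n>h(-T)$ and $y_n>h(T)$. We write $\bbP^{\ux,\uy}_{n,T}[h,\urho]$ for the probability measure whose density with respect to $n$ independent Brownian bridges from $\ux$ to $\uy$ on $[-T,T]$ is proportional to
\begin{equation}\label{eq:weight}
\exp\Big(-\sum_{i=1}^n\rho_i\int_{-T}^TX^i(t)\dd t\Big)\,\mathbf 1\{X^1>\dots>X^n>h\text{ on }[-T,T]\}.
\end{equation}
To impose a ceiling $g$ means to condition further on $X^1<g$. The geometric tilts are $\ul=(1,\lambda,\dots,\lambda^{n-1})$. A common prefactor in the tilts can be removed by the scaling \eqref{eq:scaling} below.

The \emph{zero boundary} ensemble $\mu^0_{n,T}$ is the weak limit of $\bbP^{\uz,\uz}_{n,T}[0,\ul]$ as $\uz\to0$ in $\bbA_n^+$. The \emph{free boundary} ensemble $\mu^f_{n,T}$ is obtained by weighting the unnormalized bridge measures by \eqref{eq:weight}, with $h=0$ and $\urho=\ul$, integrating over $\ux,\uy\in\bbA_n^+$ with respect to Lebesgue measure, and normalizing. See \cite{CIW1,CIW2} for these constructions.

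\subsection{The Brownian--Gibbs property}
Infinite ensembles are sequences $\uX=(X^1>X^2>\dots>0)$ of continuous functions on $\R$, with the topology of locally uniform convergence of each line. Set
\[
\cB_{n,T}=\sigma\big(X^i(t):\ i>n\text{ or }|t|\ge T\big).
\]

\begin{definition}
A law $\nu$ on infinite ensembles is a \emph{$\lambda$-tilted line ensemble} (LE) if, for all $n$ and $T$, the conditional law of $(X^1,\dots,X^n)$ on $[-T,T]$ given $\cB_{n,T}$ is $\bbP^{\ux,\uy}_{n,T}[X^{n+1},\ul]$, where $x_i=X^i(-T)$ and $y_i=X^i(T)$. It is \emph{asymptotically pinned to zero} if $\max_{[-T,T]}X^n\to0$ in probability as $n\to\infty$, for every $T$. It is \emph{uniformly tight} if the family $\{X^1(t)\}_{t\in\R}$ is tight.
\end{definition}

The resampling rule is the Brownian--Gibbs (BG) property; we need it only on symmetric intervals. Since the lines are ordered, the convergence in the pinning condition also holds almost surely.

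\subsection{Monotonicity and scaling}
Order ensembles pointwise, line by line, and write $\prec$ for stochastic domination. This relation is preserved under weak limits. We use the following fact from \cite[Section 1.5]{CIW1}, which extends the monotonicity lemmas of \cite{CH}.

\begin{lemma}[Monotonicity]\label{lem:mono}
The law $\bbP^{\ux,\uy}_{n,T}[h,\urho]$, with or without a ceiling, increases stochastically if the boundary data or the floor are raised, if the ceiling is raised or removed, or if the tilts $\rho_i$ are lowered.
\end{lemma}

Letting the boundary data tend to zero gives the first of the two relations
\begin{equation}\label{eq:minimal}
\mu^0_{n,T}\prec\bbP^{\ux,\uy}_{n,T}[h,\ul],\qquad\qquad
\mu^0_{n,S}\prec\mu^0_{n,T}\ \text{ on }[-S,S],\quad S\le T.
\end{equation}
The second follows from the first by conditioning on the positions at times $\pm S$.

Next let $\theta>0$. The map $W\mapsto\theta^{-1}W(\theta^2\,\cdot)$ sends Brownian bridges to Brownian bridges, and $\theta^3\int_{-T}^T\theta^{-1}W(\theta^2t)\dd t=\int_{-\theta^2T}^{\theta^2T}W(s)\dd s$. Hence
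\begin{equation}\label{eq:scaling}
\uW\sim\bbP^{\theta\uz,\theta\uz}_{n,\theta^2T}[0,\urho]
\quad\Longrightarrow\quad
\theta^{-1}\uW(\theta^2\,\cdot)\sim\bbP^{\uz,\uz}_{n,T}[0,\theta^3\urho].
\end{equation}

Let $\cI$ be the class of continuous increasing functions with values in $[0,1]$ that depend on finitely many lines on a bounded interval. It contains $1$, is closed under products, and generates the Borel $\sigma$-field. So it determines probability measures, and its linear span is dense in $L^2$ of each of them.

\subsection{The stationary measure and confinement}
The next statement collects \cite[Theorems 1.2--1.5]{CIW2}; part (c) goes back to \cite[Theorem 3.1]{CIW1}. Uniqueness requires only the convergence in part (a).

\begin{theorem}[Caputo, Ioffe, Wachtel]\label{th:CIW}\leavevmode
\begin{enumerate}
\item[(a)] As $n,T\to\infty$ in any manner, $\mu^0_{n,T}$ converges weakly to a law $\mu^0$. It is a stationary $\lambda$-tilted LE, asymptotically pinned to zero.
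\item[(b)] As $n,T\to\infty$, the laws $\mu^f_{n,T}$ are tight. Every limit point is a $\lambda$-tilted LE, asymptotically pinned to zero.
\item[(c)] Under both $\mu^0_{n,T}$ and $\mu^f_{n,T}$, the expectation of $\max_{|t|\le T}\,[X^1(t)-|t|^{1/4}]_+$ is bounded uniformly in $n\ge1$ and $T\ge1$.
\end{enumerate}
\end{theorem}

For one line, $\mu^0_{1,T}$ converges as $T\to\infty$ to the stationary Ferrari--Spohn diffusion $Y_{FS}$; see \cite{FS,ISV,DLZ}. The density of $Y_{FS}(0)$ on $(0,\infty)$ is proportional to $\mathrm{Ai}(2^{1/3}x-\omega_1)^2$, where $-\omega_1$ is the largest zero of the Airy function. Since $\log\mathrm{Ai}(x)\sim-\frac23x^{3/2}$,
\begin{equation}\label{eq:FS}
\bbP(Y_{FS}(0)>u)=\exp\Big(-\big(\tfrac{4\sqrt2}{3}+o(1)\big)u^{3/2}\Big),\qquad u\to\infty.
\end{equation}

\section{Main results}\label{sec:results}

Statement numbers in \cite{CG} refer to its arXiv version.

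\subsection{Uniqueness}

\begin{theorem}\label{th:unique}
Let $\nu$ be a $\lambda$-tilted LE that is asymptotically pinned to zero. Suppose that
\begin{equation}\label{eq:subquad}
T^{-2}\max\{X^1(-T),X^1(T)\}\longrightarrow0\quad\text{in $\nu$-probability as }T\to\infty,
\end{equation}
as is the case whenever $\nu$ is uniformly tight. Then $\nu=\mu^0$.
\end{theorem}

The uniformly tight case is \cite[Theorem 3.7]{CG}.\footnote{Definition 3.6 of \cite{CG} is printed with $t>0$. The proof there uses tightness over all $t\in\R$, and this is how the definition is restated in \cite{GW}.} It covers every stationary $\nu$. The statement under \eqref{eq:subquad} can also be read off from the classification in \cite{BCG}. That work constructs states with $X^1(t)\sim t^2/2$ in our normalization, so $o(T^2)$ cannot be replaced by $O(T^2)$.

\begin{corollary}\label{cor:free}
The laws $\mu^f_{n,T}$ converge weakly to $\mu^0$ as $n,T\to\infty$ in any manner.
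\end{corollary}

\subsection{Optimal upper tail}

\begin{theorem}\label{th:tail}
For every $\theta\in(0,1)$ there is $b<\infty$ such that, for all $u>0$,
\begin{equation}\label{eq:tail}
\bbP\big(Y_{FS}(0)>u\big)\le\mu^0\big(X^1(0)>u\big)\le2\,\bbP\big(Y_{FS}(0)>\theta(u-b)\big).
\end{equation}
Consequently $\mu^0(X^1(0)>u)=\exp\big(-(\frac{4\sqrt2}3+o(1))u^{3/2}\big)$ as $u\to\infty$.
\end{theorem}

Thus the top line has the Ferrari--Spohn tail to leading order, which is the content of \cite[Theorem 3.1]{CG}.\footnote{The arXiv version of \cite{CG} gives the constant as $2\sqrt2/3$, both for $Y_{FS}$ and for $X^1$. That is the decay rate of $\mathrm{Ai}(2^{1/3}x)$, whereas the density is its square.} We do not revisit the lower tail estimate of that paper.

\subsection{Mixing and decay of correlations}

\begin{theorem}\label{th:mix}
The law $\mu^0$ is mixing under time shifts. Moreover, there is $C=C(\lambda)$ such that under $\mu^0$, for all $j,k\ge1$ and $t>0$,
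\begin{equation}\label{eq:cov}
\big|\cov\big(X^k(0),X^j(t)\big)\big|\le C\,t^{-2}.
\end{equation}
\end{theorem}

This contains \cite[Theorems 3.4 and 3.5]{CG}, where the rate is $\exp(-c(\log t)^{3/7})$. For large $\lambda$, the exponential bound of \cite{GW} is much stronger than \eqref{eq:cov}.

\subsection{Proof ideas}
By monotonicity every Gibbs state lies above $\mu^0$, so the issue is the opposite inequality. In \cite{CG} it is obtained by waiting for random times at which many lines of the zero boundary ensemble lie above those of the other state, and resampling between these times. For this one first confines each line of the unknown state at its own scale, then proves stretched exponential tails, and then bounds from below the probability that the order is reversed.

We never compare individual lines at their own scales. On a long interval, the floor and all the boundary data lie below a parabola $\e+\e t^2/2$ with $\e$ small. Raise them to this parabola and subtract it. What remains is exactly a zero boundary ensemble, with every tilt lowered by $\e$. The new tilts are at least $1-\e$ times the old ones, and a common factor in the tilts is only a change of scale. The resulting upper bound tends to $\mu^0$ as $\e\to0$.

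The equivalence between an area tilt and a parabolic barrier is well known. It underlies \cite{FS} and is used in \cite{CIW1,DS,BCG}, typically to exchange the entire tilt of a line for a barrier. Our observation is that it suffices to exchange a small part of it, for all lines at once, and to recover that part by scaling. The scheme recalls the argument of Lebowitz and Martin-L\"of \cite{LM} for the Ising model, where uniqueness is deduced from continuity in the external field. Here the tilt plays the role of the field, and continuity in it comes from scaling.

\subsection{Organization of the article}
Section \ref{sec:compare} proves the comparison, and Section \ref{sec:unique} deduces Theorem \ref{th:unique} and Corollary \ref{cor:free}. Sections \ref{sec:tail} and \ref{sec:mix} prove Theorems \ref{th:tail} and \ref{th:mix}, and are not needed for uniqueness.

\section{A parabolic comparison}\label{sec:compare}

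For $b\ge0$ and $\e\in[0,1)$ put $\theta=(1-\e)^{1/3}$, and define a parabola $p$ and an increasing map $\Phi_{b,\e}$ on ensembles by
\[
p(t)=b+\tfrac12\e t^2,\qquad (\Phi_{b,\e}\uY)^i(t)=p(t)+\theta^{-1}Y^i(\theta^2t).
\]

\begin{lemma}\label{lem:key}
Let $\uX\sim\bbP^{\ux,\uy}_{n,T}[h,\ul]$ and $\uY\sim\mu^0_{n,T}$. If $h\le p$ on $[-T,T]$ and $x_1,y_1\le p(T)$, then
\[
\uY\prec\uX\prec\Phi_{b,\e}\uY\qquad\text{on }[-T,T].
\]
\end{lemma}

\begin{proof}
The lower bound is \eqref{eq:minimal}. For the upper bound take $\uz\in\bbA_n^+$. Raise the floor to $p$, and raise both endpoints of the $i$-th line to $p(T)+z_i$. By Lemma \ref{lem:mono}, the resulting ensemble $\uZ$ dominates $\uX$.

We compute the law of the lines $V^i=Z^i-p$. Before the weight \eqref{eq:weight} is applied, $V^i$ is a Brownian bridge from $z_i$ to $z_i$ plus the function $q=p(T)-p$, which vanishes at $\pm T$. By the Cameron--Martin formula, its density with respect to that bridge is proportional to $\exp(\int q'\dd V^i)$. The endpoints of $V^i$ are fixed and $q''=-\e$, so after integration by parts this is a constant multiple of $\exp(\e\int V^i\dd t)$. In the weight \eqref{eq:weight}, the areas of $Z^i$ and $V^i$ differ by a constant, and the constraint reads $V^1>\dots>V^n>0$. Therefore
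\[
(V^1,\dots,V^n)\sim\bbP^{\uz,\uz}_{n,T}\big[0,(\lambda^{i-1}-\e)_{i\le n}\big]\prec\bbP^{\uz,\uz}_{n,T}[0,\theta^3\ul],
\]
where we used Lemma \ref{lem:mono} and $\lambda^{i-1}-\e\ge(1-\e)\lambda^{i-1}$.

By \eqref{eq:scaling}, this says that $\uX\prec\Phi_{b,\e}\uW$ with $\uW\sim\bbP^{\theta\uz,\theta\uz}_{n,\theta^2T}[0,\ul]$. Letting $\uz\to0$, the same holds with $\uW\sim\mu^0_{n,\theta^2T}$. Finally, $\uW\prec\uY$ on $[-\theta^2T,\theta^2T]$ by \eqref{eq:minimal}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{th:unique}]
Fix $F\in\cI$ and $\e\in(0,1)$, and consider the event
\[
A_{n,T}=\Big\{\max_{[-T,T]}X^{n+1}\le\e\Big\}\cap\Big\{\max\{X^1(-T),X^1(T)\}\le\tfrac12\e T^2\Big\}\in\cB_{n,T}.
\]
Take $n,T$ so large that $F$ depends only on the top $n$ lines on $[-T,T]$, and condition on $\cB_{n,T}$. By the BG property, the lower bound \eqref{eq:minimal} always applies, and on $A_{n,T}$ Lemma \ref{lem:key} applies with $b=\e$. Averaging, we get
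\[
\mu^0_{n,T}(F)\le\nu(F)\le\mu^0_{n,T}(F\circ\Phi_{\e,\e})+\nu(A_{n,T}^c).
\]
By \eqref{eq:subquad} and the pinning assumption, $\nu(A_{n,T}^c)\to0$ if $T\to\infty$ and $n=n(T)\to\infty$ fast enough. Both $F$ and $F\circ\Phi_{\e,\e}$ belong to $\cI$, so Theorem \ref{th:CIW}(a) gives
\[
\mu^0(F)\le\nu(F)\le\mu^0(F\circ\Phi_{\e,\e}).
\]
As $\e\to0$, each line of $\Phi_{\e,\e}\uY$ converges locally uniformly to the corresponding line of $\uY$. By bounded convergence the right side tends to $\mu^0(F)$. Thus $\nu(F)=\mu^0(F)$ for all $F\in\cI$, and $\nu=\mu^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Let $\nu$ be a limit point of $\mu^f_{n,T}$. Theorem \ref{th:CIW}(c) and Fatou's lemma show that the $\nu$-expectation of $X^1(t)$ is at most $C+|t|^{1/4}$, which implies \eqref{eq:subquad}. By Theorem \ref{th:CIW}(b) and Theorem \ref{th:unique}, $\nu=\mu^0$. Tightness now gives convergence.
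\end{proof}

\section{The upper tail}\label{sec:tail}

We use Lemma \ref{lem:key} for a single line, whose floor is the second line. As in \cite{CG}, restricting to an event on which the second line is low costs only a factor $2$. For us, low means below a parabola.

\begin{proof}[Proof of Theorem \ref{th:tail}]
By the BG property and \eqref{eq:minimal} with $n=1$, the top line of $\mu^0$ dominates $\mu^0_{1,T}$. Letting $T\to\infty$ gives the lower bound in \eqref{eq:tail}.

For the upper bound put $\e=1-\theta^3$. By Theorem \ref{th:CIW}(c) and Markov's inequality, there is $b\ge1$ such that $p(t)=b+\e t^2/2$ satisfies
\begin{equation}\label{eq:half}
\mu^0_{m,T}\big(1+X^1\le p\text{ on }[-T,T]\big)\ge\tfrac12\qquad\text{for all }m\ge1,\ T\ge1.
\end{equation}
Let $n\ge2$ and $T\ge1$. Take $\uz\in\bbA_n^+$ with $z_1\le1$, let $\uZ\sim\bbP^{\uz,\uz}_{n,T}[0,\ul]$, and set $A=\{Z^2\le p\text{ on }[-T,T]\}$.

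Given $Z^1$, the other lines form an ensemble with ceiling $Z^1$ and tilts $\lambda,\dots,\lambda^{n-1}$. Remove the ceiling, divide the tilts by $\lambda$, and apply Lemma \ref{lem:key} with the constant parabola $1$. This shows that, conditionally on $Z^1$, the line $Z^2$ is dominated by $1$ plus the top line of $\mu^0_{n-1,T}$. By \eqref{eq:half}, $\bbP(A\mid Z^1)\ge\frac12$.

Given $Z^2,\dots,Z^n$, the top line has law $\bbP^{z_1,z_1}_{1,T}[Z^2,1]$, and on $A$ Lemma \ref{lem:key} applies to it with the parabola $p$. Together with \eqref{eq:minimal}, these two facts give
\[
\mu^0_{n,T}\big(X^1(0)>u\big)\le\bbP\big(Z^1(0)>u\big)\le2\,\bbP\big(Z^1(0)>u,\ A\big)\le2\,\mu^0_{1,T}\big(b+\theta^{-1}X^1(0)>u\big).
\]
Let $n,T\to\infty$. The event on the left is open and $Y_{FS}(0)$ has a density, so the upper bound in \eqref{eq:tail} follows. The last assertion follows from \eqref{eq:FS} on letting $u\to\infty$ and then $\theta\uparrow1$.
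\end{proof}

\section{Mixing and decay of correlations}\label{sec:mix}

Mixing needs only the lower bound \eqref{eq:minimal}. The argument is the standard one for the minimal state of a monotone system, and is close to that of \cite{CG}. The rate comes from the upper bound in Lemma \ref{lem:key}.

\begin{proof}[Proof of Theorem \ref{th:mix}]
Expectations are taken under $\mu^0$. Let $F,G\in\cI$ and $G_t=G(\uX(t+\cdot))$. For large $n,T$ we have $\bbE[F\mid\cB_{n,T}]\ge\mu^0_{n,T}(F)$ by \eqref{eq:minimal}. Once $t$ is large, $G_t$ is $\cB_{n,T}$-measurable, and it takes values in $[0,1]$. Hence
\[
0\le\bbE[FG_t]-\mu^0_{n,T}(F)\,\mu^0(G)=\bbE\Big[\big(\bbE[F\mid\cB_{n,T}]-\mu^0_{n,T}(F)\big)G_t\Big]\le\mu^0(F)-\mu^0_{n,T}(F).
\]
Letting $t\to\infty$ and then $n,T\to\infty$ gives $\bbE[FG_t]\to\mu^0(F)\mu^0(G)$. The span of $\cI$ is dense in $L^2(\mu^0)$, so $\mu^0$ is mixing.

We now prove \eqref{eq:cov} at $t=T$. For $n\ge k$ set
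\[
g_n=\bbE[X^k(0)\mid\cB_{n,T}],\qquad b_n=\max_{[-T,T]}X^{n+1},\qquad M=\max\{X^1(-T),X^1(T)\},
\]
and let $m_n$ be the mean of $X^k(0)$ under $\mu^0_{n,T}$. By Theorem \ref{th:tail} and stationarity, every moment of $M$ is bounded uniformly in $T$. By \eqref{eq:minimal}, $g_n\ge m_n$, and so $m_n\le C_0:=\bbE[X^1(0)]$.

We apply Lemma \ref{lem:key} conditionally on $\cB_{n,T}$. If $M\le T^2/4$, take $b=b_n$ and $\e=2M/T^2\le\frac12$. Then $\theta^{-1}\le1+\e$, so $g_n\le b_n+(1+\e)m_n$. If $M>T^2/4$, take $b=b_n+M$ and $\e=0$, which gives $g_n\le b_n+M+m_n\le b_n+4M^2/T^2+m_n$. In both cases
\[
0\le g_n-m_n\le b_n+T^{-2}(2C_0M+4M^2).
\]
As $n\to\infty$ we have $b_n\to0$ almost surely. By backward martingale convergence, $g_n$ converges almost surely to $g=\bbE[X^k(0)\mid\bigcap_n\cB_{n,T}]$. If $m$ is a limit point of $(m_n)$, it follows that $\|g-m\|_2\le CT^{-2}$. Since $X^j(T)$ is measurable with respect to $\bigcap_n\cB_{n,T}$,
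\[
\big|\cov\big(X^k(0),X^j(T)\big)\big|=\big|\cov\big(g-m,X^j(T)\big)\big|\le CT^{-2}\,\|X^1(0)\|_2.\qedhere
\]
\end{proof}

\end{document}
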